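# Charged Lepton Flavor Violation at the Lepton Colliders: Neutral Bosons from Untagged Photons

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study a real neutral scalar $H$ with a single lepton flavor violating (LFV) coupling $h_{e\mu}$ at future $e^+e^-$ colliders. The best existing projections for these machines require four visible leptons, and so discard the dominant configuration, in which one beam particle stays in the beam pipe. We use instead the three-lepton signal $e^-\gamma\to\mu^-H\to e^+\mu^-\mu^-$, where the photon is radiated by the opposite beam. At tree level in the equivalent photon approximation, we derive a lower bound on the signal after cuts and an upper bound on the QED background from misidentified charges. Under stated detector assumptions, and with this background set to its upper bound, the FCC-ee can probe $|h_{e\mu}|=(5\text{–}10)\times10^{-5}$ for $m_H=20$–$50$ GeV, and $7\times10^{-4}$ at 146 GeV. These couplings are about 2 to 5 times smaller than in the best earlier $e^+e^-$ projections, which treat the background as negligible. The signal bound extends to a $Z'$ boson.

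**Keywords:** lepton flavor violation; BSM neutral scalar; $Z'$ boson; equivalent photon approximation; lepton colliders

## 1. Introduction

Any observed change of charged lepton flavor would establish physics beyond the standard model (BSM). Many models of neutrino mass contain neutral bosons that can cause such a change, and their collider signals are reviewed in Ref. [1]. If only one off-diagonal coupling is sizable, the decays $\mu\to e\gamma$ and $\mu\to eee$ do not constrain it, and on-shell production becomes the most sensitive probe.

The prospects shown in Ref. [1] come from $e^+e^-\to e^\pm\mu^\mp H$ with both associated leptons detected [2–4]. The decay of a real boson then gives two same-sign lepton pairs, which have very little standard model (SM) background [5,6]. To our knowledge, the best $e^+e^-$ projections above 20 GeV are the four-lepton study at 240 GeV of Ref. [7] and, for lighter bosons, the decay $Z\to e\mu H$ of Ref. [8]. Dedicated $e\gamma$ colliders [3,9] and $e\mu$ colliders [10] have also been considered. In particular, the final state $e^+\mu^-\mu^-$ was proposed in Ref. [9] for a laser-backscattered photon beam.

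In this paper, we show that this final state can be used in ordinary $e^+e^-$ running, where it outperforms both four-lepton searches. Production by quasi-real photons is an old idea, which has been applied to doubly charged scalars [11,12] and sneutrinos [13], and the $E\pm p_z$ cut used below is borrowed from the HERA experiments. What is new is their application to the wrong-sign LFV resonance, the analytic bounds (12) and (16), and the resulting reach in Table 1. No event simulation is used, and all of our numbers follow from the formulas given.

## 2. BSM Neutral Scalar $H$

As in Refs. [1,2,7], we take a real scalar of mass $m\equiv m_H$, whose only interaction is

$$
\mathcal L_Y=h\,H\,\bar e\mu+{\rm H.c.},\qquad h\equiv h_{e\mu}. \tag{1}
$$

Its width is $h^2m/4\pi$, so it is narrow and decays promptly for all couplings considered here. The modes $e^+\mu^-$ and $e^-\mu^+$ each have a branching ratio (BR) of $1/2$. The strongest current limit is from the electron $g-2$, e.g., $|h|<1.5\times10^{-2}$ at $m=146$ GeV [7].

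The signal is

$$
e^-(p)\,\gamma(k)\to\mu^-(p')\,H,\qquad H\to e^+\mu^-, \tag{2}
$$

where the photon is emitted by the positron beam. The charge conjugate process, with the roles of the beams exchanged, is always included.

Let the electron beam move along $+z$, and write $p^\pm=E\pm p_z$. We select $e^+\mu^-\mu^-$ events with the following cuts:

- **(i)** Each lepton has $p_T>p_0=2$ GeV and $|\eta|<\eta_0=2.5$, and each pair has invariant mass above $p_0$.
- **(ii)** The total transverse momentum of the three leptons is below $q_0=1$ GeV. There is no other track, except possibly a positron with $p_T<q_0$.
- **(iii)** The three leptons have $\sum p_i^+>0.98\sqrt s$ and $\sum p_i^-<0.95\sqrt s$.
- **(iv)** One $e^+\mu^-$ pair lies in a window of full width $\Delta m=0.01\,m$ around $m$.

Cut (iii) identifies the beam that entered the hard process. The selected system carries the full momentum of the electron beam, and yet contains a positron and no electron.

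A photon of energy fraction $x$ and transverse momentum $q_T$ has virtuality $Q^2=(q_T^2+x^2m_e^2)/(1-x)$. For $q_T<q_0$, the equivalent photon spectrum [14,15] is therefore

$$
f(x)=\frac{\alpha}{2\pi}\frac{F(x)}{x},\qquad
F(x)=\big[1+(1-x)^2\big]\ln\frac{q_0^2}{x^2m_e^2}-2(1-x). \tag{3}
$$

The neglected terms are suppressed by $q_0^2/[(1-x)p_T^2]$, with $p_T$ the smallest lepton transverse momentum. They also lack the logarithm in Equation (3), which exceeds 15. We neglect lepton masses in the hard process, with errors of order $m_\mu^2/p_0^2$.

It is convenient to define

$$
\hat s=xs,\quad r=\frac{m^2}{s},\quad z=\frac{m^2}{\hat s}=\frac rx,\quad
\rho=\frac{p_0^2}{m^2},\quad \kappa=e^{-2\eta_0},
$$

and we assume $r>\kappa$. For each final lepton let $a_i=2k\cdot p_i/\hat s$ and $b_i=2p\cdot p_i/\hat s$. Then

$$
p_{Ti}^2=\hat s\,a_ib_i,\qquad e^{2\eta_i}=\frac{a_i}{x\,b_i},\qquad
z_i\equiv\frac{m_{jk}^2}{\hat s}=1-a_i-b_i, \tag{4}
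$$

where $m_{jk}$ is the mass of the other two leptons. Each of the sets $a_i$, $b_i$ and $z_i$ sums to one. We drop the index for the lepton outside the resonance, so that $a+b=1-z$.

**Production.** After use of the Dirac equation, the two diagrams for $e^-\gamma\to\mu^-H$ give

$$
\mathcal M=eh\,\bar u(p')\Big[J\cdot\varepsilon-\frac{1-a}{a\hat s}\,(\gamma\cdot k)(\gamma\cdot\varepsilon)\Big]u(p),\qquad
J=\frac{p}{p\cdot k}-\frac{p'}{p'\cdot k}.
$$

For a real polarization vector $\varepsilon$, the sum of $|\mathcal M|^2$ over lepton spins is $e^2h^2[2(1-a)^2/a-2z\hat s(J\cdot\varepsilon)^2]$. Using $\sum_\varepsilon(J\cdot\varepsilon)^2=-J^2=4b/(a\hat s)$ and averaging over the four initial states, we obtain

$$
\overline{|\mathcal M|^2}=e^2h^2\,\frac{z^2+b^2}{a},\qquad
\frac{d\hat\sigma}{da}=\frac{\alpha h^2}{4\hat s}\,\frac{z^2+b^2}{a}. \tag{5}
$$

As a check, the limit $a\to0$ is the convolution of the splitting function $(\alpha/2\pi)[z^2+(1-z)^2]\,da/a$ with $\sigma(e^-\mu^+\to H)=(\pi h^2/2)\,\delta(s_{e\mu}-m^2)$.

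Now put $w=a/(1-z)$. By Equation (4), the $p_T$ and $\eta$ cuts on the associated muon are equivalent to $w_-<w<w_+$, where

$$
w_-=\max\Big\{\frac{\kappa x}{1+\kappa x},\frac{1-\beta}2\Big\},\quad
w_+=\min\Big\{\frac{x}{x+\kappa},\frac{1+\beta}2\Big\},\quad
\beta=\sqrt{1-\frac{4z\rho}{(1-z)^2}}. \tag{6}
$$

Here $\beta$ is real for $z<z_{\max}=(\sqrt{1+\rho}-\sqrt\rho)^2$. Integrating Equation (5) gives $\hat\sigma=\alpha h^2G(z)/4\hat s$, with

$$
G(z)=\big[z^2+(1-z)^2\big]\ln\frac{w_+}{w_-}-(1-z)^2(w_+-w_-)\Big(2-\frac{w_++w_-}{2}\Big). \tag{7}
$$

**Decay.** We next bound the probability that the decay leptons fail cut (i). Let $H$ have momentum $K$, rapidity $y$ and transverse mass $m_T$, and let $\ell$ be the momentum of one decay lepton. The decay is isotropic, and in the rest frame $n\cdot\ell$ is linear in $\cos\theta$ for any fixed four-vector $n$. Therefore

$$
n\cdot\ell\ \text{ is uniformly distributed between }\ \tfrac12\Big[n\cdot K\mp\sqrt{(n\cdot K)^2-m^2n^2}\Big]. \tag{8}
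$$

There are three ways to fail the cut.

*Rapidity.* Since $K^\pm\le\sqrt s$, we have $|y|\le Y\equiv\ln(\sqrt s/m)<\eta_0$. Choose $n\cdot\ell=\ell_T\sinh(\eta-\eta_0)$, for which $n^2=-1$ and $n\cdot K=-m_T\sinh(\eta_0-y)$. By Equation (8) and $m_T\ge m$, the probability of $\eta>\eta_0$ is at most $[1-\tanh(\eta_0-y)]/2$. Adding both leptons and both beam directions gives an expression that increases with $|y|$. The loss is thus at most

$$
2-\tanh(\eta_0-Y)-\tanh(\eta_0+Y)=2-\frac{2(1-\kappa^2)}{(1+\kappa r)(1+\kappa/r)}. \tag{9}
$$

*Transverse momentum.* In laboratory variables, the decay distribution is $\ell_T^2\,d\eta\,d\phi/(\pi m^2)$, where

$$
\ell_T=\frac{m^2}{2\,[m_T\cosh(\eta-y)-K_T\cos\phi]}.
$$

At fixed $\phi$, the region $\ell_T<p_0$ has the form $|\eta-y|=t_0+t$ with $t>0$, for some $t_0\ge0$. Set $C=m_T\cosh t_0$ and $c=K_T\cos\phi$. Since $|c|<C$, in this region

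$$
\frac{p_0}{\ell_T}\ge\frac{C\cosh t-c}{C-c}\ge\cosh^2\frac t2 .
$$

With $\int_{-\infty}^{\infty}{\rm sech}^4(t/2)\,dt=8/3$, the loss is at most $16\rho/3$ for each lepton.

*Pair masses.* By Equation (8) with $n=p'$, the ratio $2p'\cdot\ell/\hat s$ is uniform on $[0,1-z]$. It lies below $z\rho$ with probability $z\rho/(1-z)$. As $1-z\ge2\sqrt{ab}\ge2\sqrt{z\rho}$, the loss from both pairs is at most $\sqrt\rho$.

Adding the three losses, we find that at every accepted production point the decay passes cut (i) with probability at least

$$
A=\frac{2(1-\kappa^2)}{(1+\kappa r)(1+\kappa/r)}-1-\frac{32}{3}\rho-\sqrt\rho . \tag{10}
$$

At this order, cut (ii) is contained in Equation (3), cut (iii) reduces to $x<0.95$, and cut (iv) is automatic. The factor of two for the two beams cancels the BR. We use $|dx/x|=|dz/z|$ and $1/\hat s=z/m^2$, and define

$$
I=\int_{r/0.95}^{z_{\max}}dz\,F(r/z)\,G(z). \tag{11}
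$$

The signal cross section after all cuts then obeys

$$
\boxed{\ \frac{\alpha^2h^2}{8\pi m^2}\,A\,I\ \le\ \sigma_S\ \le\ \frac{\alpha^2h^2}{8\pi m^2}\,I\ } \tag{12}
$$

with $\alpha^2/8\pi=825\ {\rm pb\,GeV^2}$. The rate scales as $1/m^2$ rather than $1/s$, and it carries two collinear logarithms. Requiring a fourth lepton in the detector removes most of the larger one.

## 3. SM Backgrounds

Without additional unobserved leptons, the SM cannot turn $e^-\gamma$ into $e^+\mu^-\mu^-$. The trident process $e^-\gamma\to e^-\mu^+\mu^-$, however, satisfies the same momentum balance as the signal. It enters the sample if two leptons are misidentified, which we assume leaves their momenta unchanged.

Label the outgoing electron by $e$ and the muons by 1 and 2. Crossing the massless QED result for $e^+e^-\to\mu^+\mu^-\gamma$ [16] gives

$$
\overline{|\mathcal M|^2}=\frac{4e^6}{\hat s}\,(b_1^2+b_2^2+z_1^2+z_2^2)\Big[\frac1{z_ea_e}+\frac1{b_ea_1a_2}\Big]+(\text{terms odd under }1\leftrightarrow2). \tag{13}
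$$

We enlarge the selection by allowing any of the three pairs to lie in the mass window. The region is then symmetric under $1\leftrightarrow2$, and the odd terms integrate to zero. The sum of squares in Equation (13) is at most 2.

Let $(a,b)$ again refer to the lepton outside the chosen pair. The phase space is

$$
d\Phi_3=\frac{\hat s}{128\pi^3}\,da\,dz\,\frac{d\Omega}{4\pi},
$$

where $\Omega$ is the decay direction in the rest frame of the pair. The window has width $\Delta z=2z\,\Delta m/m$. To first order in $\Delta m/m$,

$$
\hat\sigma_B\le\frac{4\alpha^3\Delta m}{m^3}\sum_{\rm pairs}z^2\int da\,\Big\langle\frac1{z_ea_e}+\frac1{b_ea_1a_2}\Big\rangle , \tag{14}
$$

where the brackets denote the average over $\Omega$, with the integrand set to zero outside cut (i).

The cuts imply $a_i,b_i,z_i\ge z\rho\ge p_0^2/s$. Hence $\int da/a$ and $\int db/b$ are at most $\Lambda\equiv\ln(s/p_0^2)$. By Equation (8), a member $j$ of the pair has $a_j$ uniform on $[0,1-a]$, $b_j$ uniform on $[0,1-b]$, and $z_j$ uniform on $[0,1-z]$.

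Suppose that $U$ and $V$ are uniform on $[0,U_1]$ and $[0,V_1]$, and that the cuts require $U\ge U_0$ and $V\ge V_0$. Whatever their correlation, the Cauchy–Schwarz inequality gives

$$
\langle 1/(UV)\rangle\le(U_0U_1V_0V_1)^{-1/2}. \tag{15}
$$

There are four kinds of terms in Equation (14), and we use $1-a\ge z$ in bounding them.

- *Pair $(e,2)$, second term.* The $p_T$ cut gives $a_2\ge z\rho/(1-b)$. Moreover, $a_e+b_e=z+z_2\ge z$ and $a_e\le xb_e/\kappa$, so that $b_e\ge\kappa z/(x+\kappa)$. The product in Equation (15) is then at least $z^4\rho\kappa/(r+\kappa)$. The contribution is at most $\Lambda\sqrt{(r+\kappa)/(\rho\kappa)}$.
- *Pair $(e,2)$, first term.* With $z_e,a_e\ge z\rho$, the average is at most $1/[z\rho\sqrt{z(1-z)}]$. The range of $a$ has length $1-z$, so the contribution is at most $\sqrt{z(1-z)}/\rho\le1/(2\rho)$.
- *Pair $(1,2)$, first term.* The integrand is $1/(za)$, and the contribution is at most $\Lambda$.
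- *Pair $(1,2)$, second term.* Here $\langle1/(a_1a_2)\rangle=\langle1/a_1+1/a_2\rangle/(1-a)\le2\Lambda/z^2$, and the contribution is at most $2\Lambda^2$.

The pair $(e,1)$ doubles the first two items. For every photon energy we thus have

$$
\boxed{\ \hat\sigma_B\le\bar\sigma\equiv\frac{4\alpha^3\Delta m}{m^3}\left[2\Lambda\sqrt{\frac{r+\kappa}{\rho\kappa}}+\frac1\rho+\Lambda+2\Lambda^2\right]\ } \tag{16}
$$

This gives $\bar\sigma\le10$ pb for $\sqrt s=91.2$ GeV and $m\ge20$ GeV, and $\bar\sigma\le5.2$ pb for $\sqrt s=240$ GeV and $m\ge50$ GeV.

The trident from the other beam, $e^+\gamma\to e^+\mu^+\mu^-$, needs only one wrong muon charge. It passes cut (iii) only if the photon takes more than 98% of the electron energy, while the positron loses more than 5% of its own energy by radiation. Its matrix element is Equation (13) with $a_i\leftrightarrow b_i$. The bound in the first item holds for either assignment of the two pair members, and the other three bounds are symmetric under this exchange. Equation (16) therefore applies to this process as well.

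Let $P_e$ and $P_\mu$ be upper limits on the charge misidentification probabilities, and let $n(u,v)=\int_u^vf\,dx$. For an integrated luminosity $L$, the number of trident events from both beams is at most

$$
B=2L\,\bar\sigma\,\big[P_eP_\mu\,n(r,0.95)+P_\mu\,n(0.98,1)\,n(0.05,1)\big], \tag{17}
$$

where the product of fluxes in the second term holds to leading logarithmic accuracy. Numerically, $n(0.98,1)\,n(0.05,1)=3.4\times10^{-5}$, and $n(r,0.95)\lesssim0.1$ for the masses considered. We take the benchmark values $P_e=10^{-3}$ and $P_\mu=10^{-4}$ of Ref. [7].

The remaining backgrounds are not covered by Equation (17), and for them we have only order-of-magnitude estimates. We assume $e\leftrightarrow\mu$ misidentification rates of $10^{-5}$, which make double flavor errors negligible. Event numbers below refer to the $Z$-pole run, where the luminosity is largest.

- The decay $Z\to\mu\mu\tau\tau$, with a BR of order $10^{-6}$ [17], gives true $e^+\mu^-\mu^-$ events if one muon is lost. The factors are 0.06 for the $\tau$ decays, about $10^{-3}$ for a muon along the beam, and 0.02 for the mass window. This leaves of order ten events before cut (iii) is applied to the four neutrinos.
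- The process $e^-\gamma\to e^-\tau^+\tau^-$, with leptonic $\tau$ decays and one flavor error, carries a factor of $3\times10^{-7}$. We expect cut (ii) to bring this below $P_eP_\mu$.
- Four-lepton events ($\lesssim1$ pb) with a lost muon ($\lesssim10^{-2}$) and one flavor error give less than one event in the window.

We have not evaluated hadronic fakes or $Z$ exchange in the trident. The effect of a much larger total background is given in the next section.

## 4. Prospects of $H$

We consider the FCC-ee with $205\ {\rm ab}^{-1}$ around the $Z$ pole, all treated as taken at 91.2 GeV, and with $10.8\ {\rm ab}^{-1}$ at 240 GeV [18]. The lower bound in Equation (12) is multiplied by an assumed efficiency of 60%. This factor is meant to cover lepton identification, the tails of the mass peak, and initial-state radiation, which costs about 16% in cut (iii).

As in Ref. [7], the expected 95% C.L. limit corresponds to the number $S$ of signal events that solves $\Gamma(B+1,S+B)/\Gamma(B+1)=0.05$ [19]. Table 1 lists the reach $h_0$ for zero background ($S=3$), and the reach $h_B$ for a background that saturates Equation (17).

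**Table 1.** Prospects of $|h_{e\mu}|$. The fifth column is the lower bound in Equation (12), rounded down and before the 60% efficiency. The last three columns are in units of $10^{-5}$. Earlier values are from $Z$ decays ($Z$) or from the four-lepton search at 240 GeV ($4\ell$), as explained in the text.

| $\sqrt s$ [GeV] | $m$ [GeV] | $I$ | $A$ | $\sigma_S/h^2$ [pb] | $B$ | $h_0$ | $h_B$ | Earlier |
|---|---|---|---|---|---|---|---|---|
| 91.2 | 20 | 44.1 | 0.547 | 49 | 54 | 2.2 | **4.8** | 8.5 ($Z$) |
| 91.2 | 30 | 40.7 | 0.767 | 28 | 34 | 3.0 | **5.7** | 16 ($Z$) |
| 91.2 | 40 | 33.4 | 0.853 | 14 | 26 | 4.2 | **7.7** | 33 ($Z$) |
| 91.2 | 50 | 26.2 | 0.895 | 7.6 | 20 | 5.7 | **9.8** | 53 ($4\ell$) |
| 91.2 | 60 | 19.5 | 0.918 | 4.0 | 17 | 7.8 | **13** | $>53$ ($4\ell$) |
| 91.2 | 80 | 4.94 | 0.941 | 0.59 | 13 | 20 | **33** | $>53$ ($4\ell$) |
| 240 | 50 | 74.7 | 0.674 | 16 | 1.5 | 17 | **20** | 53 ($4\ell$) |
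| 240 | 100 | 51.2 | 0.899 | 3.7 | 0.8 | 35 | **39** | 99 ($4\ell$) |
| 240 | 146 | 31.6 | 0.944 | 1.1 | 0.6 | 65 | **70** | 170 ($4\ell$) |
| 240 | 200 | 13.2 | 0.960 | 0.25 | 0.4 | 136 | **143** | $>180$ ($4\ell$) |

The integral $I$ is evaluated with the five-point Gauss–Legendre rule, whose error we estimate at about 2%. For example, at $\sqrt s=240$ GeV and $m=100$ GeV the interval is $0.183<z<0.961$, and the nodes are $z=0.219,\ 0.362,\ 0.572,\ 0.781,\ 0.924$. At these nodes $F=15.9,\ 20.1,\ 24.7,\ 27.6,\ 29.1$ and $G=2.54,\ 2.48,\ 2.88,\ 3.22,\ 2.23$.

The prospects reviewed in Ref. [1] are based on $\sigma(e\mu H)=390\,h^2$ fb at $m=100$ GeV and $\sqrt s=240$ GeV [2]. With $5\ {\rm ab}^{-1}$, ten signal events and all $H$ decays counted, this gives $|h|=2.3\times10^{-3}$. For the same luminosity and event criterion, the channel (2) reaches $9.5\times10^{-4}$, with the BR, the acceptance and the efficiency included.

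The four-lepton analysis [7] finds 1060, 304 and 93 selected events for $h=0.01$ at $m=50$, 100 and 150 GeV, respectively. It requires three events, and quotes $|h|\simeq1.7\times10^{-3}$ at 146 GeV. Its reach weakens with increasing mass, which gives the inequalities in Table 1. In the same run, our yield is 7 to 10 times larger for $m=50$–$146$ GeV.

This gain is not mainly due to our lower $p_T$ threshold. Since $A$ and $I$ depend only on $r$ and $\rho$, the third row of Table 1 can be rescaled to $\sqrt s=240$ GeV, $m=105$ GeV and $p_0=5.3$ GeV. The result is $2.1\,h^2$ pb before the efficiency. Ref. [7] obtains $0.28\,h^2$ pb after detector effects, at 100 GeV with a 5 GeV threshold.

For $Z$ decays, Equations (3.12) and (3.13) of Ref. [8] translate into

$$
\frac{\Gamma(Z\to e^+\mu^-H)}{\Gamma(Z\to\ell^+\ell^-)}=\frac{h^2}{48\pi^2}\,g_3(m^2/m_Z^2), \tag{18}
$$

where the small vector coupling of the $Z$ is neglected. We read their width as referring to one charge state, which is the reading more favorable to this channel. Their function takes the values $g_3=0.96,\ 0.27,\ 0.064,\ 0.012$ at $m=20,\ 30,\ 40,\ 50$ GeV. The entries marked $Z$ in Table 1 are our evaluation of Equation (18) for $6\times10^{12}$ $Z$ bosons and three same-sign events, with perfect acceptance and no background. At these four masses, the selected yield from the process (2) is larger by factors of about 15, 30, 60 and 180.

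Several points should be added:

- The improvement survives a much larger background. With 100 times the value of $B$ in Table 1, the $Z$-pole run reaches $2.2\times10^{-4}$ at 40 GeV and $2.8\times10^{-4}$ at 50 GeV. The 240 GeV run reaches $8.3\times10^{-4}$ at 100 GeV and $1.4\times10^{-3}$ at 146 GeV. All four values are still below the earlier ones.

- For light $H$, the reach also passes the projection for a dedicated $e\gamma$ mode of the CEPC [9]. That study uses $20\ {\rm ab}^{-1}$ and $|\cos\theta|<0.99$, i.e., $\kappa=1/199$. Its criterion requires 20.7 signal events over 100 background events, and its laser spectrum is at most $[2+x^2/(1-x)]/1.737$ for $x<0.811$. Equation (7) gives $G\le[z^2+(1-z)^2]\ln(199/x)$. Folding these bounds with full decay acceptance, its reach can be no better than $(6.8,\ 7.7,\ 8.6)\times10^{-5}$ at $m=20,\ 30,\ 40$ GeV. For heavier $H$, dedicated $e\gamma$ or $e\mu$ colliders may do better than Table 1.

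- For massless leptons, Equation (12) holds for any chiral structure, with $h^2\to(|h_L|^2+|h_R|^2)/2$. It thus covers axion-like particles. It does not cover a complex scalar that carries lepton flavor, which has no wrong-sign decay.

- The same rates apply to the coupling $h_{e\tau}$ and the final state $e^+\tau^-\tau^-$ when $p_0\gg m_\tau$. The neutrinos from $\tau$ decays change the selection and the backgrounds, and we claim no reach for this coupling.

## 5. $Z'$ Boson

A real vector boson of mass $m$ can couple to the electron and muon through

$$
\mathcal L\supset Z'_\nu\,\big(g'_L\,\bar e_L\gamma^\nu\mu_L+g'_R\,\bar e_R\gamma^\nu\mu_R\big)+{\rm H.c.},\qquad
g'^2\equiv\tfrac12\big(|g'_L|^2+|g'_R|^2\big). \tag{19}
$$

For massless leptons, $e^-\gamma\to\mu^-Z'$ has the standard matrix element of Compton scattering into a massive photon. With $u=-a\hat s$ and $t=-b\hat s$,

$$
\overline{|\mathcal M|^2}=2e^2g'^2\,\frac{\hat s^2+u^2+2m^2t}{-\hat s u}
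=2e^2g'^2\,\frac{(1-b)^2+(1-z)^2}{a}. \tag{20}
$$

Since $1-b\ge z$ and $1-z\ge b$, this is everywhere at least twice the scalar result (5) for $g'=h$.

The decay is no longer isotropic. However, cut (i) is unchanged when the two decay leptons are exchanged, so only the symmetrized angular distribution matters. Relative to an isotropic decay, this distribution equals $3/2$ times the probability that the $Z'$ has spin $\pm1$ along the decay axis. It is therefore at most $3/2$ for any polarization, and the loss is at most $3(1-A)/2$. For $A>1/3$, it follows that

$$
\sigma_S(Z')\ \ge\ 2\,{\rm BR}(Z'\to e^+\mu^-)\;\frac{\alpha^2g'^2}{8\pi m^2}\,(3A-1)\,I . \tag{21}
$$

The backgrounds are those of Section 3. If the $Z'$ decays only into $e^\pm\mu^\mp$, its prospects follow from the couplings $h_0$ and $h_B$ in Table 1 on multiplying by $\sqrt{A/(3A-1)}$, which is below one in every row. For instance, $g'=7\times10^{-5}$ can be probed at 50 GeV, and $g'=2.8\times10^{-4}$ at 100 GeV.

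## 6. Conclusions

We have studied the production of LFV neutral bosons by untagged photons at $e^+e^-$ colliders, in the wrong-sign channel $e^\pm\mu^\mp\mu^\mp$. At tree level in the equivalent photon approximation, Equation (12) brackets the scalar signal after cuts, Equation (21) bounds the $Z'$ signal from below, and Equation (16) bounds the QED trident background from above.

With this background at its bound, the FCC-ee reach in $|h_{e\mu}|$ improves on the best earlier $e^+e^-$ projections by a factor of 1.8 at 20 GeV, 5.4 at 50 GeV, and about 2.5 at 100–146 GeV. If the background is neglected, as in those projections, the factors are 3.9, 9.3 and about 2.7. The search needs neither a laser beam nor a dedicated run.

These prospects depend on the assumed efficiency and misidentification rates, and the backgrounds other than the QED trident have at most been estimated. A detector simulation is needed to settle these inputs.
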